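\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{theoremintro}{Theorem}
\newtheorem*{exampleintro}{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\q}{\mathbf{q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Rick}{\operatorname{Rick}}
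\newcommand{\Spl}{\operatorname{Split}}
\newcommand{\Mer}{\operatorname{Merge}}
\newcommand{\wC}{\widetilde{C}}

\title{Soergel schobers and common divisors of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dyckerhoff--Wedrich that singular
Soergel bimodules form a factorizing family of framed $\bA_n$-schobers, and of
their categorified graded bialgebra relations. We show that a Rickard complex is
the Koszul complex of the element $1$ in a module $A[z]/(f,g)$, and that the
vertices of the Beck--Chevalley cubes classify chains of common divisors of
monic polynomials. The schober axioms then follow from division with remainder.
The proof works over any commutative ground ring.
\end{abstract}

\tableofcontents

\section{Introduction}

Perverse schobers were proposed by Kapranov--Schechtman \cite{KS14} as
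categorical counterparts of perverse sheaves. On the symmetric products of the
complex plane, where perverse sheaves are governed by graded bialgebra relations
\cite{KS25}, the proposal was made precise by Dyckerhoff--Wedrich \cite{DW}. An
$\bA_{n-1}$-schober in their sense is a cube of stable $\infty$-categories,
indexed by the compositions of $n$, for which the total fibers of certain
Beck--Chevalley cubes are either invertible or zero.

Their principal example comes from link homology. It is built from singular
Soergel bimodules \cite{Wil}, and its invertible total fibers are the Rickard
complexes of Chuang--Rouquier \cite{CR}. We give a new proof of the two theorems
that describe this example, \cite[Theorems 5.15 and 5.23]{DW}. The notation is
recalled in \S\ref{sec:soergel}.

\begin{theoremintro}[Soergel schobers, Theorem~\ref{thm:schober}]
The Soergel cubes form a factorizing family of framed $\bA_n$-schobers, with
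higher twists $T_{ab}\simeq\q^{ab}\Rick_{ab}$ and cotwists
$T_n\simeq\q^{n(n-1)}\id$.
\end{theoremintro}

\begin{theoremintro}[Bialgebra relations, Theorem~\ref{thm:bialgebra}]
For non-negative integers with $a+b=c+d$, there is a homotopy equivalence of
complexes of singular Soergel bimodules
\[
\tw_\delta\Big(\bigoplus_s \q^{-s(s+a-d)}H_s\Big)\simeq \Spl_{c,d}\circ\Mer_{a,b},
\]
where $H_s$ splits both strands, crosses the two inner strands of thickness
$d-s$ and $b-s$, and merges again. The twist $\delta$ strictly decreases $s$.
\end{theoremintro}

\subsection{Approach via common divisors}

A ring of partially symmetric polynomials classifies factorizations of a monic
polynomial. The bimodules from $ab$ to $cd$ that concern us are therefore
modules over the ring $A$ which classifies two factorizations $Ff=Gg$, with
factors of degrees $a,b,c,d$. Our basic object is the Koszul complex
\[
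K(f,g)=\big(A\xrightarrow{\,1\wedge\,}M\xrightarrow{\,1\wedge\,}\Lambda^2_AM\xrightarrow{\,1\wedge\,}\cdots\big),
\qquad M=A[z]/(f,g).
\]
The proof rests on three observations.
\begin{enumerate}
\item The module $\Lambda^p_AM$ is free of rank one over the ring classifying
common divisors of $f$ and $g$ of degree $p$. That ring is a ladder bimodule,
and for $cd=ba$ the complex $K(f,g)$ is the Rickard complex.
\item The complex $K(f,g)$ becomes contractible as soon as $f$ and $g$ acquire
a common divisor of positive degree.
\item If $\ell=a-d\ge0$, then multiplying by $F/g=G/f$ and taking polynomial
parts gives $A[z]/(F,G)\cong A^{\ell}\oplus M$.
\end{enumerate}
A vertex of a Beck--Chevalley cube classifies a chain of common divisors of
$f,g$ together with a chain of common divisors of $F,G$. By (2) and (3), the
second chain can be dropped without changing the homotopy type of the total
complex. The remaining cube is either visibly contractible or, by (1) and (2),
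equivalent to $K(f,g)$. Filtering the same cubes by the shortest divisor gives
the bialgebra relations. Twist invertibility is a further application of (2).

\begin{exampleintro}
Take $ab=cd=21$, the first case of defect vanishing. Then $f$ and $g$ are linear
and $K=K(f,g)$ is the quotient map $A\to M$. The Beck--Chevalley square is the
map $K\to K\otimes_AA[z]/(F,G)$. By (3) it is split injective with cokernel
$K\otimes_AM$, which is the identity map $M\to M$. So the square is biCartesian.
\end{exampleintro}

\subsection{On earlier work}

In \cite{DW}, the bialgebra relations are proved first, by adapting the proof of
the colored skein relation of Hogancamp--Rose--Wedrich \cite{HRW}. The schober
axioms are then deduced by a recursion and from the known invertibility of
Rickard complexes. We use none of these results. From \cite{DW} we take only
definitions, and the other algebraic input consists of the classical facts on
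symmetric polynomials listed in \S\ref{sec:conventions}.

Several of our steps have precedents. For a single polynomial,
Lemma~\ref{lem:wedge} is due to Laksov--Thorup \cite{LT}, following Gatto
\cite{Gat}. Exterior algebras also appear in \cite{HRW,DW}, as auxiliary tensor
factors, and antisymmetrization is part of the original definition of Rickard
complexes in \cite{CR}. However, we are not aware of an earlier description of
the Rickard complex itself as the Koszul complex $K(f,g)$. The splitting (3) is a
form of the square switch relation \cite{KLMS}, and Lemma~\ref{lem:division}
plays the role of \cite[Proposition 2.31]{HRW}. The filtration by the shortest
divisor is the recursion of \cite[Theorem 3.23]{DW}, and the induction for
cotwists is the one indicated in \cite[Proposition 5.14]{DW}.
Proposition~\ref{prop:swap} is familiar for Rouquier complexes \cite{Rou,LW}.
The schober axioms have also been verified diagrammatically for a different
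cube, built from nil-Hecke algebras, by van de Kreeke \cite{vdK}.

\section{Koszul complexes and common divisors}
\label{sec:koszul}

\subsection{Conventions}
\label{sec:conventions}

All rings are commutative algebras over a fixed commutative ring $\kk$.
Complexes are bounded and cohomological, and $\simeq$ between complexes means
chain homotopy equivalence. Intervals $[i,j]$ consist of integers. For a
commutative cube $(X_S)_{S\subset\Sigma}$ indexed by the subsets of a finite set
of integers, the complex $\tot_{S\subset\Sigma}X_S$ has $X_S$ in degree $|S|$, and
the edge $X_S\to X_{S\cup\{i\}}$ carries the sign $(-1)^{\#\{j\in S\,:\,j<i\}}$. It
is contractible if all edges in one direction are isomorphisms.

Suppose that a chain map $\varphi$ respects finite, degreewise split
filtrations. Then its cone is an iterated extension of the cones of the maps
$\gr^i\varphi$. Consequently:
\begin{equation}\label{eq:filt}
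\text{if all but one of }\varphi,\ \gr^0\varphi,\ \gr^1\varphi,\ \dots\text{ are homotopy equivalences, then all are.}
\end{equation}

For $J\subset[0,n]$, cut the list $x_1,\dots,x_n$ into blocks after each position
in $J$; cuts at $0$ and $n$ have no effect. Let
$R_n(J)\subset\kk[x_1,\dots,x_n]$ be the ring of polynomials symmetric in each
block. We also denote it by $R_\lambda$, where $\lambda$ lists the block sizes.
It is the polynomial ring on the coefficients of the \emph{block polynomials}
$\prod_{i\in\text{block}}(z-x_i)$. Thus, if $\mu$ refines $\lambda$, then $R_\mu$
is the universal $R_\lambda$-algebra over which the block polynomials of
$\lambda$ factor into monic polynomials of the degrees prescribed by $\mu$. It is
a finite free $R_\lambda$-module.

The Demazure operator
\[
\partial_p(v)=\frac{1}{\det(x_j^{i-1})}\sum_{w\in S_p}\operatorname{sgn}(w)\,w(v)
\]
on polynomials in $x_1,\dots,x_p$ is defined over $\mathbb{Z}$, and hence over any
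ring. It is linear over symmetric polynomials and kills polynomials fixed by a
transposition. It sends the monomials with strictly increasing exponents to the
Schur polynomials, which form a basis of the symmetric polynomials
\cite[I.3]{Mac}.

Finally, monic polynomials are not zero divisors, and division by them with
remainder is possible over any ring. All divisors below are monic.

\subsection{Exterior powers}

Let $A$ be a ring, let $f,g\in A[z]$ be monic, and put $m=\min(\deg f,\deg g)$ and
$M=A[z]/(f,g)$.

\begin{defi}
For $S\subset[0,m]$, let $D_S=D_S(f,g)$ be the universal $A$-algebra equipped with
common divisors $u_p$ of $f$ and $g$, of degree $p$ for each $p\in S$, such that
$u_p$ divides $u_{p'}$ for $p<p'$. It is obtained by adjoining the coefficients
of the $u_p$ and killing the coefficients of the relevant remainders. We write
$D_p=D_{\{p\}}$. The \emph{divisor cube} and the \emph{Koszul complex} of $f,g$ are
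\[
C(f,g)=\tot_{S\subset[1,m]}D_S,\qquad K(f,g)=(\Lambda_A^\bullet M,\ 1\wedge-).
\]
\end{defi}

These constructions commute with base change in $A$. Note that $\Lambda^pM=0$ for
$p>m$, since $M$ is generated by $m$ elements.

\begin{lemma}\label{lem:wedge}
For $0\le p\le m$, there is an isomorphism of $A$-modules $\Lambda^pM\cong D_p$
which sends $1\wedge z\wedge\dots\wedge z^{p-1}$ to $1$.
\end{lemma}
\begin{proof}
Let $p\ge1$, $P=A[x_1,\dots,x_p]$ and $u=\prod_j(z-x_j)$. Then $D_p=P^{S_p}/I$,
where $I$ is generated by the coefficients of the remainders of $f$ and $g$
modulo $u$. The map
\begin{equation}\label{eq:wedge}
\Lambda^pA[z]\to P^{S_p},\qquad
v_1\wedge\dots\wedge v_p\mapsto\partial_p\big(v_1(x_1)\cdots v_p(x_p)\big)=\frac{\det(v_i(x_j))}{\det(x_j^{i-1})}
\end{equation}
sends a basis to a basis. It identifies the kernel of $\Lambda^pA[z]\to\Lambda^pM$
with $I'=\partial_p\big(f(x_1)P+g(x_1)P\big)$, which is an ideal of $P^{S_p}$.

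Since $u(x_j)=0$, the right-hand side of \eqref{eq:wedge} is the determinant
whose $i$th row lists the coefficients of the remainder of $v_i$ modulo $u$. If
$v_1\in(f,g)$, the first row has entries in $I$, so $I'\subset I$. Taking
$v_1\in\{f,g\}$ and $v_2,\dots,v_p$ among $1,z,\dots,z^{p-1}$ produces each
generator of $I$ up to sign, so $I\subset I'$.
\end{proof}

\begin{lemma}\label{lem:contract}
If $f$ and $g$ have a common divisor $u\in A[z]$ of positive degree, then $K(f,g)$
is contractible.
\end{lemma}
\begin{proof}
The constant term of the remainder modulo $u$ is an $A$-linear form $\phi$ on $M$
with $\phi(1)=1$. Contraction with $\phi$ satisfies
$\iota_\phi(1\wedge\omega)+1\wedge\iota_\phi(\omega)=\omega$.
\end{proof}

\subsection{The divisor cube}

For $p\ge1$, put $E_p=\tot_{S\subset[1,p-1]}R_p(S)$. Its last term is
$\kk[x_1,\dots,x_p]$, and $\partial_p$ vanishes on the image of the preceding term.
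So $\partial_p$ is a chain map $E_p\to R_p[1-p]$.

\begin{prop}\label{prop:cube}
\begin{enumerate}
\item[(a)] There is an $A$-linear homotopy equivalence $\pi\colon C(f,g)\to K(f,g)$,
compatible with base change.
\item[(b)] The map $\partial_p\colon E_p\to R_p[1-p]$ is an $R_p$-linear homotopy
equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
If $\max S=p$, a chain of divisors indexed by $S$ consists of $u_p$ and a
factorization of $u_p$. Hence $D_S=D_p\otimes_{R_p}R_p(S)$. Let $\pi$ be the identity
on $D_\emptyset=A$, let it be $\id\otimes\partial_p\colon D_{[1,p]}\to D_p\cong\Lambda^pM$
on $D_{[1,p]}$, and let it vanish on all other $D_S$. By \eqref{eq:wedge},
\[
\pi\big(v_1(x_1)\cdots v_p(x_p)\big)=v_1\wedge\dots\wedge v_p,
\qquad\text{where } u_j=(z-x_1)\cdots(z-x_j).
\]
The differential reaches $D_{[1,p]}$ from the terms $D_{[1,p]\setminus\{i\}}$. For
$i<p$, the image is killed by $\pi$. For $i=p$, the element
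$v_1(x_1)\cdots v_{p-1}(x_{p-1})$ is sent to
$(-1)^{p-1}v_1\wedge\dots\wedge v_{p-1}\wedge1=1\wedge v_1\wedge\dots\wedge v_{p-1}$. So
$\pi$ is a chain map.

Filter $C(f,g)$ by $\max S$, with $\max\emptyset=0$, and filter $K(f,g)$ by degree.
Then $\gr^0\pi=\id_A$, and for $p\ge1$ the map $\gr^p\pi$ is, up to a shift, the base
change of $\partial_p\colon E_p\to R_p[1-p]$ to $D_p$. By \eqref{eq:filt}, (b) implies (a).

We prove (b) by induction on $p$. Take $A=R_p$ and $f=g=\prod_{i\le p}(z-x_i)$. Then
$u_p=f$ is forced, so $D_p=A$ and the edges of $C(f,f)$ in direction $p$ are
isomorphisms. Thus $C(f,f)$ is contractible, and so is $K(f,f)$ by
Lemma~\ref{lem:contract}. Hence $\pi$ is a homotopy equivalence. So are the
$\gr^j\pi$ for $j<p$, by induction. By \eqref{eq:filt}, so is
$\gr^p\pi$, which is a shift of $\partial_p$.
\end{proof}

\section{Two factorizations of a polynomial}
\label{sec:two}

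In this section $A$ is any ring, and $F,f,G,g\in A[z]$ are monic of degrees
$a,b,c,d$ with $Ff=Gg$. We put
\begin{equation}\label{eq:params}
\ell=a-d=c-b,\qquad m=\min(b,d),\qquad s_0=\max(0,-\ell),
\end{equation}
and call $\ell$ the \emph{excess} of the equation $Ff=Gg$.

\subsection{Division with remainder}

\begin{lemma}\label{lem:division}
If $\ell\ge0$, the unit $A\to D_\ell(F,G)$ induces a homotopy equivalence
\[
C(f,g)\to C(f,g)\otimes_AD_\ell(F,G).
\]
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:cube}(a), we may replace $C(f,g)$ by $K(f,g)$. In
$A((z^{-1}))$ we have $F/g=G/f=z^\ell+(\text{lower terms})$. Let $\sigma(v)$ be the
polynomial part of $vF/g$. The map $\sigma\colon A[z]\to A[z]$ is $A$-linear, and
$\sigma(z^i)$ is monic of degree $i+\ell$. So $\sigma$ is injective and
$A[z]=L\oplus\sigma(A[z])$, where $L$ is free on $1,\dots,z^{\ell-1}$. Moreover
$\sigma(gv+fw)=Fv+Gw$, so $\sigma$ maps $(f,g)$ onto $(F,G)$. Therefore
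$A[z]/(F,G)\cong L\oplus M$, and Lemma~\ref{lem:wedge} gives
\[
D_\ell(F,G)\cong\Lambda^\ell(L\oplus M)\cong A\cdot1\ \oplus\bigoplus_{1\le j\le\min(\ell,m)}\Lambda^{\ell-j}L\otimes_AD_j(f,g).
\]
For $j\ge1$, the complex $K(f,g)\otimes_AD_j(f,g)$ is contractible by
Lemma~\ref{lem:contract}.
\end{proof}

\subsection{The two-sided divisor cube}

\begin{construction}\label{con:two}
For $S\subset[s_0,m]$, put
\[
B_S=D_S(f,g)\otimes_AD_{S+\ell}(F,G),\qquad B_s=B_{\{s\}}.
\]
For $p\in S$, this ring carries a common divisor $u_p$ of $f,g$ of degree $p$ and a
common divisor $U_p$ of $F,G$ of degree $\ell+p$. If $\ell=0$, we set
$\wC=\tot_{S\subset[1,m]}B_S$.

Over $B_s$ we have the equation
\[
(F/U_s)(f/u_s)=(G/U_s)(g/u_s),
\]
which has excess $0$. Let $\wC_s$ be its complex $\wC$, formed over $B_s$. Dividing
all divisors in the two chains by $u_s$ and $U_s$, respectively, identifies the rings $B_S$ with
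$\min S=s$ with the vertices of $\wC_s$. Since the differential never increases
$\min S$, the total complex of the $B_S$ is filtered by $\min S$, where
$\min\emptyset=\infty$. Its graded pieces are $B_\emptyset=A$ and the complexes
$\wC_s[-1]$.
\end{construction}

\begin{prop}\label{prop:main}
\begin{enumerate}
\item[(a)] If $\ell=0$, the natural maps $D_S(f,g)\to B_S$ define a homotopy
equivalence $C(f,g)\to\wC$. In particular $\wC\simeq K(f,g)$.
\item[(b)] For every $\ell$, the complex $\tot_{S\subset[s_0,m]}B_S$ is contractible.
\end{enumerate}
\end{prop}
\begin{proof}
Exchanging $(f,g)$ with $(F,G)$ replaces $\ell$ by $-\ell$ and only reindexes the
cube in (b). So assume $\ell\ge0$. Consider the map of cubes $D_S(f,g)\to B_S$, and
filter both sides by $\min S$. For $S=\emptyset$ it is the identity. On the piece
$\min S=s$ it is, up to a shift, the composite
\begin{equation}\label{eq:piece}
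C(f/u_s,g/u_s)\longrightarrow C(f/u_s,g/u_s)\otimes_{D_s}B_s\longrightarrow\wC_s,
\end{equation}
where the first complex is formed over $D_s=D_s(f,g)$. Over this ring, the
equation $F\cdot(f/u_s)=G\cdot(g/u_s)$ has excess $\ell+s$, and its algebra
$D_{\ell+s}(F,G)$ is $B_s$. So the first arrow of \eqref{eq:piece} is a homotopy
equivalence by Lemma~\ref{lem:division}. The second arrow is the map in (a) for
$\wC_s$, for which $m$ is replaced by $m-s$.

In (a), only $s\ge1$ occurs. So (a) follows from \eqref{eq:filt} by induction on
$m$, for all rings $A$ at once.

Given (a), the composite \eqref{eq:piece} is a homotopy equivalence for every
$s\in[0,m]$. Hence $\tot_{S\subset[0,m]}B_S\simeq\tot_{S\subset[0,m]}D_S(f,g)$. The
latter is contractible: since $u_0=1$, its edges in direction $0$ are identities.
\end{proof}

\begin{cor}\label{cor:bialgebra}
Let $K_s$ be the complex $K(f/u_s,g/u_s)$ formed over $B_s$. There is an
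$A$-linear homotopy equivalence
$A\simeq\tw_\delta\big(\bigoplus_{s=s_0}^mK_s\big)$, where the right-hand side is the
direct sum with an added differential $\delta$ that strictly decreases $s$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:main}(b), $A$ is homotopy equivalent to the part of
$\tot_{S\subset[s_0,m]}B_S$ with $S\ne\emptyset$, shifted by $[1]$. By
Construction~\ref{con:two}, this is an iterated cone in which
$\wC_{s_0},\dots,\wC_m$ are attached in turn. By Proposition~\ref{prop:main}(a) we
have $\wC_s\simeq K_s$. Replacing the source and target of a chain map by
homotopy equivalent complexes preserves the homotopy type of its cone, so we may
replace the $\wC_s$ by the $K_s$ one at a time.
\end{proof}

\begin{rem}\label{rem:graded}
Suppose that $\kk$ and $A$ are graded, that $z$ and the $x_i$ have degree $2$, and that
$F,f,G,g$ are homogeneous. Then $\pi$ and the maps $D_S(f,g)\to B_S$ preserve
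degrees, while $\partial_p$ lowers them by $p(p-1)$. The degree zero component of a
contracting homotopy is again a contracting homotopy. So the equivalences above
hold for graded modules. Lemma~\ref{lem:wedge} then reads
$\Lambda^pM\cong\q^{p(p-1)}D_p$, where $\q$ raises degrees by one.
\end{rem}

\section{Soergel schobers}
\label{sec:soergel}

From now on $\kk$ is a graded ring and $\deg x_i=2$. The case treated in
\cite{DW} is $\kk=\Q$. We write $\otimes$ for $\otimes_\kk$.

\subsection{Soergel cubes}

Let $\Comp(n)$ be the poset of compositions of $n$, ordered by refinement. The
\emph{Soergel cube} $\X_n$ assigns to $\lambda\in\Comp(n)$ the derived
$\infty$-category of graded $R_\lambda$-modules, and to a refinement the induction
functor. It makes no difference below whether one takes all modules or only the
perfect ones. The split and merge bimodules are
\[
\Spl_{a,b}={}_{R_{a,b}}(R_{a,b})_{R_{a+b}},\qquad
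\Mer_{a,b}=\q^{-ab}\,{}_{R_{a+b}}(R_{a,b})_{R_{a,b}}.
\]
We write $\circ$ for the composition of bimodules and $\boxtimes$ for their tensor
product over $\kk$.

A cube of stable $\infty$-categories indexed by $\Comp(n)$ is an
\emph{$\bA_{n-1}$-schober} \cite[Definition 3.17]{DW} if it has the following
properties.
\begin{description}
\item[Adjunctability.] Its functors have right adjoints.
\item[Recursiveness.] Refining a single part $n_i$ of a composition with at least
two parts gives an $\bA_{n_i-1}$-schober.
\item[Far-commutativity.] A square obtained by refining the two parts of a
composition $ab$ independently satisfies the Beck--Chevalley condition, as does
its transpose.
\item[Twist invertibility.] The total fiber $T_{ab}$ of the Beck--Chevalley cube
of $Q(ab,ba)$ is an equivalence.
\item[Defect vanishing.] The total fiber of the Beck--Chevalley cube of $Q(ab,cd)$
is zero if $a\ne d$.
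\end{description}
The \emph{cotwist} $T_n$ is the total cofiber of the cube of endofunctors which
go from $(n)$ to $\lambda$ and return by the right adjoint. A schober is
\emph{framed} if its cotwist and those of the cubes in Recursiveness are
equivalences. A \emph{factorizing family} is a functor on $\coprod_n\Comp(n)$,
monoidal for concatenation, whose restrictions are schobers
\cite[Definitions 3.25, 3.27 and 4.1]{DW}.

It remains to describe the bifactorization cubes $Q(ab,cd)$. With the notation
\eqref{eq:params} and $n=a+b$, put
\[
J_p=\{\ell+p,\ n-p\},\qquad J_S=\bigcup_{p\in S}J_p,\qquad
\Sigma=\begin{cases}[1,m]&\text{if }\ell=0,\\ [s_0,m]&\text{if }\ell\ne0.\end{cases}
\]
Note that $J_m=\{a,c\}$. The cube $Q(ab,cd)$ starts at $(n)$. Its first two
directions add the cuts $c$ and $a$, and for each $p\in\Sigma\setminus\{m\}$ it has
one more direction, which adds the cuts $J_p$.

This is the closed form of the recursive \cite[Definition 3.14]{DW}; see also
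\cite[\S2.2]{vdK}. Indeed, that recursion starts from $Q(a1,1a)$, which has only
the first two directions. Passing from $Q(ab,ba)$ to $Q((a+1)(b+1),(b+1)(a+1))$
shifts all cuts by one and adds the direction $\{1,n-1\}$. For $\ell\ne0$, one
then attaches a block of size $|\ell|$, on the left if $\ell>0$ and on the right
if $\ell<0$, and adds the direction $J_{s_0}$ which cuts it off.

The Beck--Chevalley cube \cite[Construction 3.7 and Remark 3.10]{DW} has two
vertices for each $S\subset\Sigma\setminus\{m\}$. They are the composites of
induction and restriction along the following paths of sets of cuts:
\[
\{a\},\ J_S\cup\{a\},\ J_S,\ J_S\cup\{c\},\ \{c\}
\qquad\text{and}\qquad
\{a\},\ J_S\cup\{a,c\},\ \{c\}.
\]
Labeling them by $S$ and $S\cup\{m\}$, we see that the vertex at any
$S\subset\Sigma$ is given by tensoring with the bimodule
\begin{equation}\label{eq:vertex}
R_n(J_S\cup\{c\})\otimes_{R_n(J_S)}R_n(J_S\cup\{a\}).
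\end{equation}
The edges are composed of units and counits, that is, of inclusions and
multiplications. So they are the natural homomorphisms between the rings
\eqref{eq:vertex}. Since induction and restriction are exact on graded modules,
the whole cube can be formed in ordinary module categories, where it has no
higher coherence data. Its total fiber is therefore given by tensoring with the
total complex of \eqref{eq:vertex}.

\subsection{Soergel cubes as divisor cubes}

For non-negative integers with $a+b=c+d=n$, we now take
\[
A=R_{c,d}\otimes_{R_n}R_{a,b},
\]
with $F,f$ the block polynomials of $R_{a,b}$ and $G,g$ those of $R_{c,d}$. This is
the universal ring with an equation $Ff=Gg$ in these degrees. Every $A$-module is
an $(R_{c,d},R_{a,b})$-bimodule.

\begin{lemma}\label{lem:dictionary}
The cube of $A$-algebras \eqref{eq:vertex}, for $S\subset[s_0,m]$, is isomorphic to
the cube $B_S$. Moreover
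\[
D_p(f,g)\cong R_{c,d-p,p}\otimes_{R_{n-p,p}}R_{a,b-p,p}.
\]
\end{lemma}
\begin{proof}
We compare universal properties. Let $p=\max S$. The ring \eqref{eq:vertex}
classifies a factorization of a monic polynomial with cuts at $J_S$, together with
two factorizations of the factor between the cuts $\ell+p$ and $n-p$, one with a
cut at $a$ and one with a cut at $c$. For $r\in S$, let $U_r$ be the product of the
factors before the cut $\ell+r$, and $u_r$ the product of those after the cut $n-r$.
These form chains of common divisors of $F,G$ and of $f,g$. Conversely, two such
chains determine the outer factors, and the middle factor with its two
factorizations is $(F/U_p)(f/u_p)=(G/U_p)(g/u_p)$. In the same way, both sides of
the second isomorphism classify a polynomial $u_p$ and an equation
$F\cdot(f/u_p)=G\cdot(g/u_p)$.
\end{proof}

\subsection{Rickard complexes}

Let $(c,d)=(b,a)$. For $\kk=\Q$, the Rickard complex $\Rick_{ab}$ is defined in
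\cite[Definition 5.10]{DW}, where it is written ${}_{ba}\mathrm{C}_{ab}$. Its term in
cohomological degree $p\in[0,m]$ is $\q^{-p}$ times a ladder web with merges
$\Mer_{a,b-p}$ and $\Mer_{a-p,p}$. By Lemmas~\ref{lem:dictionary} and
\ref{lem:wedge}, this term is
\[
\q^{-p-a(b-p)-p(a-p)}\,R_{b,a-p,p}\otimes_{R_{n-p,p}}R_{a,b-p,p}
\;\cong\;\q^{-ab+p(p-1)}D_p\;\cong\;\q^{-ab}\Lambda^pM .
\]
In that definition, the components of the differential are characterized up to
units by being nonzero degree-preserving bimodule maps. The map $1\wedge-$
preserves degrees, and for $p<m$ it sends $z\wedge\dots\wedge z^p$ to the generator of
$D_{p+1}\neq 0$. Hence
\begin{equation}\label{eq:rickard}
K(f,g)\cong\q^{ab}\Rick_{ab}.
\end{equation}
For other ground rings we take \eqref{eq:rickard} as the definition.

Let $\bar A$ be the quotient of $A$ by the coefficients of $f-G$. In $\bar A$ we also
have $F=g$. So $\bar A$ is the bimodule $R_{b,a}$, with $R_{a,b}$ acting through the
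isomorphism $R_{a,b}\cong R_{b,a}$ that exchanges the two blocks.

\begin{prop}\label{prop:swap}
There is a quasi-isomorphism of complexes of graded bimodules
$\q^{2ab}\bar A\to K(f,g)$. In particular, tensoring with $\Rick_{ab}$ is an
equivalence of derived categories.
\end{prop}
\begin{proof}
Write $K=K(f,g)$. In $R=\kk[x_1,\dots,x_n]\supset R_{b,a}$ we have
$G=\prod_{i\le b}(z-x_i)$ and $g=\prod_{i>b}(z-x_i)$. The resultant
$\rho=\prod_{j>b}f(x_j)$ is an element of $A$ of degree $2ab$. We claim that
multiplication by $\rho$ on $K$ factors through the projection $K\to\bar A$, and that
the induced map $\bar A\to K$ is a quasi-isomorphism. This may be checked after
the faithfully flat base change from $R_{b,a}$ to $R$.

For $b\le j\le n$, put $h_j=\prod_{i\le j}(z-x_i)$ and $g_j=h_j/G$. Let $A_j$ be the
universal $R$-algebra with a divisor $f$ of $h_j$ of degree $b$, and let $K^{(j)}$ be
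$K(f,g_j)$ formed over $A_j$. Then $K^{(n)}$ and $K^{(b)}=R$ are the base changes of $K$
and $\bar A$. The terms $D_p(f,g_j)$ of $K^{(j)}$ are free over $R$, since they arise by
adjoining a divisor $u$ of $g_j$ and then a divisor $f/u$ of $h_j/u$.

Fix $j>b$, and consider the elements $t=f(x_j)$ and $t'=(h_j/f)(x_j)$ of $A_j$. We
have $A_{j-1}=A_j/(t')$, and $g_{j-1}$ divides $g_j$. This gives a surjection
$K^{(j)}\to K^{(j-1)}$, whose kernel is spanned by multiples of $t'$ and by wedges with a
factor divisible by $g_{j-1}$. The kernel is killed by $t$, because
\[
tt'=h_j(x_j)=0\qquad\text{and}\qquad tg_{j-1}\equiv fg_{j-1}\pmod{g_j}.
\]
On the other hand, $t$ acts injectively on $K^{(j-1)}$, since in $A_{j-1}$ it divides
$h_{j-1}(x_j)$, which is not a zero divisor in $R$. So multiplication by $t$
induces an exact sequence
\[
0\to K^{(j-1)}\to K^{(j)}\to K^{(j)}/tK^{(j)}\to0.
\]
Over $A_j/(t)$, the polynomial $z-x_j$ divides both $f$ and $g_j$, so the last complex
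is contractible by Lemma~\ref{lem:contract}. The composite of the
quasi-isomorphisms $K^{(j-1)}\to K^{(j)}$ is the map $K^{(b)}\to K^{(n)}$ induced by $\rho$,
which proves the claim.
\end{proof}

\subsection{Proof of the schober axioms}

\begin{thm}[Soergel schobers]\label{thm:schober}
Each Soergel cube $\X_n$, $n\ge1$, is a framed $\bA_{n-1}$-schober, with
\[
T_{ab}\simeq\q^{ab}\Rick_{ab},\qquad T_n\simeq\q^{n(n-1)}\id.
\]
These identifications, and the vanishing of the defects, come from homotopy
equivalences of complexes of bimodules. For $\kk=\Q$, or any ring concentrated in
degree zero, the cubes form a factorizing family.
\end{thm}
\begin{proof}
Restriction is right adjoint to induction, and it preserves perfect modules.
For refinements $\lambda'$ of $\lambda$ and $\mu'$ of $\mu$, the Beck--Chevalley map in
Far-commutativity is the isomorphism
\[
(R_{\lambda'}\otimes R_\mu)\otimes_{R_\lambda\otimes R_\mu}(R_\lambda\otimes R_{\mu'})\to R_{\lambda'}\otimes R_{\mu'},
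\]
and likewise for the transpose.

By Lemma~\ref{lem:dictionary}, the total fiber of the Beck--Chevalley cube of
$Q(ab,cd)$ is given by $\tot_{S\subset\Sigma}B_S$. If $a\ne d$, this complex is
contractible by Proposition~\ref{prop:main}(b), which is Defect vanishing. If
$a=d$, it is homotopy equivalent to $\q^{ab}\Rick_{ab}$ by
Proposition~\ref{prop:main}(a) and \eqref{eq:rickard}. Twist invertibility then
follows from Proposition~\ref{prop:swap}. The cotwist is given by $E_n[n-1]$, which
is homotopy equivalent to $\q^{n(n-1)}R_n$ by Proposition~\ref{prop:cube}(b) and
Remark~\ref{rem:graded}.

The cube obtained by refining one part $n_i$ of a composition is the Soergel cube
$\X_{n_i}$ over the ground ring $\bigotimes_{j\ne i}R_{n_j}$. Since $\kk$ is arbitrary,
Recursiveness and the remaining framing conditions follow by induction on $n$.

Finally, $\lambda\mapsto R_\lambda$ takes concatenation to the tensor product of flat
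$\kk$-algebras, and passing from algebras to module categories is monoidal
\cite[\S4.8.5]{Lur}. So the family is factorizing.
\end{proof}

\begin{rem}
Over $\Q$, Rickard complexes are known to be invertible already up to homotopy
\cite[Proposition 2.25]{HRW}. The Soergel cubes consist of derived categories, so
this stronger fact is not needed for Theorem~\ref{thm:schober}, and we do not
reprove it.
\end{rem}

\subsection{Proof of the categorified bialgebra relations}

Let $a+b=c+d$ be as above, with zero parts allowed. For $s_0\le s\le m$, the
diagram with one crossing in \cite[Theorem 5.23]{DW} denotes the complex
\[
H_s=(\Mer_{\ell+s,b-s}\boxtimes\Mer_{d-s,s})\circ
(\id_{\ell+s}\boxtimes\Rick_{d-s,b-s}\boxtimes\id_s)\circ
(\Spl_{\ell+s,d-s}\boxtimes\Spl_{b-s,s}).
\]
For other values of $s$, some strand would have negative thickness.

\begin{thm}[Bialgebra relations]\label{thm:bialgebra}
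There is a homotopy equivalence of complexes of singular Soergel bimodules
\[
\tw_\delta\Big(\bigoplus_{s=s_0}^{m}\q^{-s(s+a-d)}H_s\Big)\simeq\Spl_{c,d}\circ\Mer_{a,b},
\]
with $\delta$ strictly decreasing in $s$.
\end{thm}
\begin{proof}
The right-hand side is $\q^{-ab}A$. By Lemma~\ref{lem:dictionary},
\[
B_s=R_{\ell+s}\otimes\big(R_{b-s,d-s}\otimes_{R_{b+d-2s}}R_{d-s,b-s}\big)\otimes R_s,
\]
and $f/u_s$ and $g/u_s$ are the polynomials $f$ and $g$ of the middle factor. So
\eqref{eq:rickard} gives
$K_s\cong\q^{(d-s)(b-s)}\,\id_{\ell+s}\boxtimes\Rick_{d-s,b-s}\boxtimes\id_s$. Composing
with the splits and merges restricts the two actions and shifts the grading.
Hence $H_s\cong\q^{-e}K_s$, where
\[
e=(\ell+s)(b-s)+(d-s)s+(d-s)(b-s)=ab-s(s+a-d).
\]
Thus $\q^{-s(s+a-d)}H_s\cong\q^{-ab}K_s$, and the theorem is
Corollary~\ref{cor:bialgebra} shifted by $\q^{-ab}$.
\end{proof}

\end{document}
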